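# Exact programming of Hubbard parameters in tweezer arrays of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunnel-coupled optical tweezers promise Hubbard models whose parameters are chosen site by site. Finding the traps that produce a given model has so far relied on numerical optimization, with no guarantee that a solution exists or can be found in a large array. Here we solve this inverse problem exactly for deep, well-separated Gaussian tweezers. We use one beam of fixed position and waist per Hubbard parameter, the smallest number possible. We prove that every choice of tunnelings $t$, on-site potentials $V$, and interactions $U$ in a specified window is realized by exactly one set of powers in the control range. A local feedback rule finds these powers and multiplies its error by at most $2/3$ per sweep. The required depth and spacing, the window, and the convergence rate are independent of the number of sites and of the lattice pattern. In particular, finite arrays can be equalized exactly, edges included, without ghost traps or tunable waists.

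## I. INTRODUCTION

The Fermi-Hubbard model describes the competition between tunneling and interactions in a lattice, and it is a central target of quantum simulation. Tunnel-coupled tweezer arrays realize it in geometries defined by software [1,2]. To exploit this freedom, one must be able to translate a desired model into a set of laser beams.

The forward direction of this translation is well developed. Hubbard parameters have been computed for double wells [3] and estimated analytically [4]. Wei, Ibarra-García-Padilla, Wall, and Hazzard [5] compute them for general planar arrays from maximally localized Wannier functions (MLWFs) [6]. They showed that cross-talk makes the parameters of a nominally uniform array nonuniform, and they treated the inverse problem by minimizing a cost function. Adjusting positions and depths left substantial variations. They reduced these by adding ghost traps that are excluded from the simulation, or by making the waists tunable.

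More recently, Deters *et al.* [7] proposed a fully programmable square lattice, with a control tweezer on each bond and two more beside each site. They validated it numerically on a $7\times7$ array using an iterative optimization. To our knowledge, no existing scheme comes with a proof that its targets are reachable, or that the optimization remains tractable as the array grows.

There are two obstacles to such a proof. The first is that tunnelings are exponentially small, so the Wannier functions must be controlled to exponential accuracy, uniformly in the array size. The second is that every beam affects every parameter. A weak beam beside a site shifts the well, and this changes the adjacent tunnelings by large factors.

In this paper, we overcome both obstacles for deep, well-separated traps. Our beam layout follows the idea of Ref. [7], but it uses one control beam per site and applies to general planar patterns. We bound the response of every Hubbard parameter to every beam, and deduce existence, uniqueness, and a size-independent convergence rate for the inverse problem.

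The analysis uses standard semiclassical tools [8–11], including Carlsson's treatment of infinitely many wells [12]. Colin de Verdière earlier realized graph operators as low-energy limits of continuum operators whose coefficients can be shaped freely [13]. Here only the powers of Gaussian beams are adjustable, and the interactions are prescribed as well.

The paper is organized as follows. Section II defines the arrays and states how their Hubbard parameters respond to the beams. Section III solves the inverse problem and applies the solution to equalization. Section IV concludes. The appendices prove the estimates of Sec. II.

## II. HUBBARD PARAMETERS AND THEIR RESPONSE

Section II A describes the beams. Section II B shows that the Hubbard parameters are well defined, and Sec. II C gives their dependence on the powers.

### A. Tweezer arrays

We measure lengths in units of the waist $w$ and energies in units of the nominal depth $V_0$. A beam has the profile

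$$g(\mathbf r)=\frac1\beta\exp\left[-\frac{2(x^2+y^2)}{\beta}\right],\qquad \beta=1+\frac{z^2}{\zeta^2},\tag{1}$$

where $\zeta=z_R/w$ and $z_R$ is the Rayleigh range. We assume $\zeta\ge3/\sqrt2$. The parameters used in Ref. [5] give $\zeta\approx4$.

An *array of spacing $a$* is a set of $N$ sites $\mathbf R_i$ in the plane $z=0$. Each pair of sites either forms a bond, of length $\ell_{ij}\in[a,a+1]$, or is at least $1.1a$ apart. We write $N_b$ for the number of bonds. This covers chains and square, triangular, honeycomb, kagome, and Lieb lattices, with arbitrary boundaries and vacancies.

We place a main beam on each site, a satellite beam beside it, and a bond beam at each bond midpoint $\mathbf M_{ij}$. The satellite offset $\boldsymbol\sigma_i$ is any in-plane vector of length $1/\sqrt2$. Intensities add, so the single-particle Hamiltonian is $H=-\epsilon^2\nabla^2+v$, with

$$v=-\sum_i\left[p_i\,g(\mathbf r-\mathbf R_i)+s_i\,g(\mathbf r-\mathbf R_i-\boldsymbol\sigma_i)\right]-\sum_{\langle ij\rangle}b_{ij}\,g(\mathbf r-\mathbf M_{ij}).\tag{2}$$

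The parameter $\epsilon=\hbar/(w\sqrt{2mV_0})$ is small for deep traps. The only controls are the nonnegative powers $p$, $s$, and $b$.

### B. Maximally localized Wannier functions

The MLWFs $W_i$ are the orthonormal basis of the lowest $N$ eigenstates that minimizes $\sum_i(\langle r^2\rangle_i-|\langle\mathbf r\rangle_i|^2)$. When they are real, we choose each to be positive at its well. The Hubbard parameters are then

$$V_i=\langle W_i,HW_i\rangle,\qquad t_{ij}=-\langle W_i,HW_j\rangle,\qquad U_i=\gamma\int W_i^4,\tag{3}$$

where $\gamma\ne0$ is the contact coupling $4\pi\hbar^2a_s/m$ in our units. We compare them with

$$E_0=-1+\left(2\sqrt2+\zeta^{-1}\right)\epsilon,\qquad U_0=\gamma\sqrt{2/\zeta}\,(2\pi\epsilon)^{-3/2},$$

$$S=2\int_0^\infty\left(1-\sqrt{1-e^{-2x^2}}\right)dx,\qquad \kappa=e^{-0.9a/\epsilon}.$$

Here $E_0$ and $U_0$ are the harmonic values for an isolated trap.

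Parameters are chosen in a fixed order. We first take $\delta>0$ small, then $a\ge\delta^{-2}$ large, and finally $\epsilon$ small. The constants $C$ and $c$, and those in $O(\cdot)$, depend only on $\zeta$. The symbol $o(1)$ refers to $\epsilon\to0$ at fixed $a$, uniformly in $N$, the array, and the powers. We write $\|\cdot\|$ for the largest entry of a vector in magnitude, and for the largest absolute row sum of a matrix.

Let $p^0(s,b)$ be the main powers that put the bottom of every site well at $-1$ (App. A). The *control range* is

$$0\le s_i\le\delta,\qquad \tfrac1{50}\le b_{ij}\le\tfrac12,\qquad \|p-p^0(s,b)\|\le\sqrt\delta\,\epsilon.\tag{4}$$

**Proposition 1.** *Throughout the control range, the lowest $N$ levels are separated from the rest of the spectrum by at least $\epsilon/\zeta$. Up to phases and ordering, the MLWFs are unique and real. The Hubbard parameters are smooth in the powers, and*

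$$\|V(p^0)-E_0\|=O(\delta\epsilon),\qquad \|\partial V/\partial p+\mathbb 1\|=O(\delta).\tag{5}$$

### C. Results

Call a configuration *leveled* if $\|V-E_0\|\le\kappa$. A dot denotes a derivative along a change of the powers.

**Proposition 2.** *At every leveled configuration in the control range, each site and each bond satisfies*

$$\ln\frac{U_i}{U_0}=-\frac{3}{4e}s_i+O(\delta^2),\tag{6}$$

$$\tfrac35b_{ij}-O(\delta)\le\epsilon\ln t_{ij}+\ell_{ij}-S\le\tfrac65b_{ij}+O(\delta).\tag{7}$$

*Along any change of the powers with $\dot V=0$,*

$$\frac{\dot U_i}{U_i}=-\frac3{4e}\dot s_i+O\left(\delta\|\dot s\|+a^{-2}\|\dot b\|\right),\tag{8}$$

$$\epsilon\frac{\dot t_{ij}}{t_{ij}}=k_{ij}\dot b_{ij}+O\left(a\|\dot s\|+a^{-1}\|\dot b\|\right),\tag{9}$$

*where $3/5-O(\delta)\le k_{ij}\le12/5+O(\delta)$. The magnitudes of the non-bond tunnelings from any site sum to at most $e^{-1.08a/\epsilon}$. Every interaction matrix element involving more than one site is at most $\kappa|U_0|$ in magnitude.*

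A satellite broadens its well and reduces $|U_i|$, while a bond beam lowers a barrier and increases $t_{ij}$. The cross-talk is nearly one-way. Satellites can affect tunnelings strongly, but bond beams barely affect interactions. This structure allows local feedback to converge.

## III. PROGRAMMING AND EQUALIZING HUBBARD PARAMETERS

### A. Method

We allow any targets in the window

$$|V_i^*-E_0|\le\kappa,\qquad -\frac\delta5\le\ln\frac{U_i^*}{U_0}\le-\frac\delta{20},\qquad \frac1{20}\le\epsilon\ln t_{ij}^*+\ell_{ij}-S\le\frac14.\tag{10}$$

Each tunneling thus ranges independently over a factor $e^{1/(5\epsilon)}$. The on-site potentials range over an interval exponentially larger than any tunneling. The interactions vary by a fixed fraction from site to site, and $a_s$ sets their overall scale.

A *sweep* has two steps. First, at fixed $s$ and $b$, start from $p^0(s,b)$ and iterate

$$p_i\leftarrow p_i+V_i-V_i^*\tag{11}$$

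to convergence. Second, update all control beams at once:

$$s_i\leftarrow s_i+\frac{4e}3\ln\frac{U_i}{U_i^*},\qquad b_{ij}\leftarrow b_{ij}-\frac{2\epsilon}3\ln\frac{t_{ij}}{t_{ij}^*}.\tag{12}$$

Each new value is clipped to its interval in Eq. (4). In these updates, every beam responds only to the error in its own Hubbard parameter.

### B. Exact solution of the inverse problem

**Theorem.** *For each $\zeta\ge3/\sqrt2$ there are $\delta>0$ and $a_0$, and for each $a\ge a_0$ there is $\epsilon_0>0$, with the following property. For every $\epsilon\le\epsilon_0$, every array of spacing $a$ with any number of sites, and every target in Eq. (10):*

*(i) Exactly one point of the control range gives $V_i=V_i^*$ and $U_i=U_i^*$ on all sites and $t_{ij}=t_{ij}^*$ on all bonds.*

*(ii) Each iteration of Eq. (11) at least halves the error in $p$. From any allowed initial $(s,b)$, each sweep multiplies the distance to the solution by at most $2/3$, in the norm $\max(a^{3/2}\|s\|,\|b\|)$.*

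*(iii) At the solution, the non-bond tunnelings from any site total at most $e^{-a/(20\epsilon)}$ times the smallest bond tunneling.*

*Proof.* By Eq. (5), the map (11) has Lipschitz constant $O(\delta)\le1/2$, and it moves $p^0$ by $O(\delta\epsilon)$. It therefore contracts the cube $\|p-p^0\|\le\sqrt\delta\,\epsilon$ into itself. Its unique fixed point $p^*(s,b)$ is leveled, and it is smooth in $(s,b)$ by the implicit function theorem.

Now consider the map (12) at $p=p^*(s,b)$, before clipping. Apply its derivative to a vector with $a^{3/2}\|\dot s\|\le1$ and $\|\dot b\|\le1$. By Eq. (8), each new $s$ component, multiplied by $a^{3/2}$, is $O(\delta+a^{-1/2})$. By Eq. (9), each new $b$ component is at most

$$\left|1-\tfrac23k_{ij}\right|+O(a^{-1/2})\le\tfrac35+O(\delta).$$

Both bounds are below $2/3$. Clipping does not increase distances, and the box of allowed $(s,b)$ is convex. A sweep is therefore a contraction with a unique fixed point.

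This fixed point cannot lie on a face of the box. Since $3/(4e)>1/5$, Eqs. (6) and (10) show that the update increases $s_i$ at $s_i=0$ and decreases it at $s_i=\delta$. Since $\frac65\cdot\frac1{50}<\frac1{20}$ and $\frac35\cdot\frac12>\frac14$, Eq. (7) shows that it increases $b_{ij}$ at $1/50$ and decreases it at $1/2$.

The fixed point is thus interior, so all logarithms in Eq. (12) vanish there. Conversely, any solution in the control range has $p=p^*$ and is a fixed point. This proves (i) and (ii). Part (iii) follows from Proposition 2 and $t_{ij}^*\ge e^{-(a+1)/\epsilon}$. ∎

### C. Equalization and resources

If the bond lengths differ by at most $w/5$, the window (10) contains spatially uniform targets. Every such array can then be given exactly uniform $t$, $U$, and $V$. This includes corners, edges, and the neighbors of vacancies, and no site is discarded.

The number of controls, $2N+N_b$, is minimal. The window has nonempty interior in that many dimensions, whereas a smooth function of fewer controls has an image of measure zero. Ignoring the common offset of the $V_i$ and counting $a_s$ as a control lowers this bound by at most two.

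The number of forward calculations is also independent of $N$. By App. B, the derivatives of $t$ and $U/U_0$ with respect to $p$ are bounded by a power of $1/\epsilon$. Stopping Eq. (11) after $O(a/\epsilon+\ln\eta^{-1})$ iterations therefore perturbs a sweep by at most $\eta$, and $O(\ln(a/\eta))$ sweeps reach accuracy $O(\eta)$. By comparison, one finite-difference gradient of a global cost function takes of order $N$ forward calculations.

### D. Shallower and more closely spaced traps

A weaker, conditional statement extends beyond the regime of the theorem. Follow a real-analytic path of depths, beam positions, and powers that starts at one of our solutions. Suppose that the band stays isolated along it, and that the MLWFs remain a real, unique, nondegenerate minimum of the spread.

Analytic perturbation theory [14] and the implicit function theorem then make $\det\partial(V,U,t)/\partial(p,s,b)$ analytic along the path. It is nonzero at the start, because $\partial V/\partial p$ is invertible and the contraction estimate makes its Schur complement invertible. It therefore vanishes only at isolated points. At all other points, every Hubbard parameter is independently tunable within some neighborhood.

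## IV. CONCLUSION

We have shown that Gaussian beams of fixed position and waist can program the tunnelings, on-site potentials, and interactions of a tweezer array exactly. The scheme uses the minimal number of controls, and its calibration converges at a rate independent of the array size.

The theorem is asymptotic. We have not evaluated $\delta$, $a_0$, or $\epsilon_0$, and we do not claim that it covers the parameters $a\approx1.55$ and $\epsilon\approx0.13$ of Ref. [5]. It treats a single band and a narrow relative range of interactions. It also assumes stable powers, since controlling $V_i$ on the scale of $t$ requires a relative precision of order $t/V_0$. Explicit thresholds and higher bands are natural next steps.

## APPENDIX A: SINGLE-WELL ESTIMATES

### 1. Cross-talk

Call the sites and bond midpoints *nodes*. Write $R_{ik}=|\mathbf R_i-\mathbf R_k|$, and regard a site as the midpoint $\mathbf M_{kk}$. The identity

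$$4|\mathbf M_{ij}-\mathbf M_{kl}|^2=R_{ik}^2+R_{il}^2+R_{jk}^2+R_{jl}^2-R_{ij}^2-R_{kl}^2$$

shows that distinct nodes are at least $0.49a$ apart. By Pythagoras, every node other than $\mathbf R_i$, $\mathbf M_{ij}$, and $\mathbf R_j$ is then at least $0.4a$ from the bond $\langle ij\rangle$.

The function $g$ and its derivatives through fourth order are bounded by $C\beta^{-1}e^{-(x^2+y^2)/\beta}$, and hence by $C/(1+r^2)$. The planar integral of the first bound is independent of $z$. Comparing a sum with this integral, we find that all nodes at in-plane distance at least $a/10$ from a point together contribute $O(a^{-2})$ to $v$ and its derivatives there.

### 2. Shape of the wells

For $\|p-1\|\le5\delta$, the potential on the unit ball about $\mathbf R_i$ is $-g(\mathbf r-\mathbf R_i)+O(\delta)$, together with four derivatives. It has a unique minimum $\mathbf x_i=\mathbf R_i+O(\delta)$, which lies in the focal plane. The Hessian there is $K_i=K_0+O(\delta)$, where $K_0=\mathrm{diag}(4,4,2/\zeta^2)$.

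The matrix $\partial v(\mathbf x_i)/\partial p_k=-g(\mathbf x_i-\mathbf R_k)$ equals $-\mathbb 1+O(\delta)$. Hence $p_i\mapsto p_i+v(\mathbf x_i)+1$ is a contraction of $\|p-1\|\le4\delta$, and its fixed point defines $p^0$.

Put $r_i=|\mathbf r-\mathbf x_i|$. In the control range, at points whose in-plane distance from all other nodes is at least $a/10$,

$$v+1=\left[1-g(\mathbf r-\mathbf x_i)\right]\left[1+O\left(\frac{\delta}{1+r_i^2}+a^{-2}\right)\right]+O(\epsilon).\tag{A1}$$

For $r_i\le1$ this follows by comparing the two quadratic minima. For $r_i\ge1$ it follows from the decay of $g$.

Next consider a change of powers with $\max(\|\dot s\|,\|\dot b\|)=1$ and $\dot v(\mathbf x_i)=o(1)$ for all $i$. Since $g(\boldsymbol\sigma_i)=1/e$,

$$\dot p_i=-\dot s_i/e+O\left(\delta\|\dot s\|+a^{-2}\|\dot b\|\right).\tag{A2}$$

Up to this error, $\dot v=\dot s_i[g(\mathbf r)/e-g(\mathbf r-\boldsymbol\sigma_i)]$ near the site, with $\mathbf r$ measured from $\mathbf R_i$. The minimum and its Hessian change according to

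$$\dot{\mathbf x}_i=-K_i^{-1}\nabla\dot v,\qquad \dot K_i=\nabla\nabla\dot v+(\dot{\mathbf x}_i\cdot\nabla)\nabla\nabla v.$$

The last term is $O(\delta)|\dot{\mathbf x}_i|$, because $g$ is even.

In the focal plane, $\partial_z^2g=\nabla_\perp^2g/(4\zeta^2)$ and $\nabla_\perp^2g=(16r^2-8)g$. To leading order, therefore, $\mathrm{tr}(K_0^{-1}\nabla\nabla\dot v)=\frac38\nabla_\perp^2\dot v=-3\dot s_i/e$. For $\Theta_i=\frac14\ln(\det K_i/\det K_0)$ we obtain

$$\dot\Theta_i=-\frac3{4e}\dot s_i+O\left(\delta\|\dot s\|+a^{-2}\|\dot b\|\right),\qquad \Theta_i=-\frac3{4e}s_i+O(\delta^2).\tag{A3}$$

The second formula follows by integrating the first from $s=0$ along $p^0$.

### 3. Single-well states

Fill the wells slightly by setting

$$\tilde v=\max(v,-1+10\epsilon)=v+\sum_iB_i,$$

where $B_i\ge0$ is supported in $r_i\le C\sqrt\epsilon$. Let $\tilde H=-\epsilon^2\nabla^2+\tilde v$ and $H_i=\tilde H-B_i$. Denote the potential of $H_i$ by $v_i$, its ground energy by $E_i$, and its positive normalized ground state by $\phi_i$.

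The IMS localization formula, with error $O(\epsilon^2)$, separates the unit ball about $\mathbf x_i$ from the rest of space, where $v_i\ge-1+10\epsilon$. The harmonic approximation [8] then applies. In the variable $(\mathbf r-\mathbf x_i)/\sqrt\epsilon$, the operator $[H_i-v(\mathbf x_i)]/\epsilon$ approaches $-\nabla^2+\frac12\mathbf r\cdot K_i\mathbf r$. Resolvents converge strongly, and the two lowest eigenvalues and the ground state converge. The convergence is uniform, because only the uniform bounds above enter.

Thus $H_i$ has gap $[2/\zeta+O(\delta)]\epsilon$, and $E_i-E_0$ is $O(\sqrt\delta\,\epsilon)$ in general and $O(\delta\epsilon)$ at $p^0$. Elliptic estimates in the rescaled variable give $\phi_i\le C\epsilon^{-3/4}$ everywhere, and $\phi_i\ge c\epsilon^{-3/4}$ for $r_i\le C\sqrt\epsilon$.

Define

$$\mu=\sqrt\epsilon+\min(1,\min_ir_i),\qquad n^2=\tilde v-E_0-2\epsilon\ge c\mu^2.$$

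Let $d$ be the Agmon distance [11], with line element $n\,|d\mathbf r|$, and let $d_i=d(\mathbf x_i,\cdot)$. For $|E-E_0|\le\epsilon$, the operator $e^{d_i/\epsilon}(\tilde H-E)e^{-d_i/\epsilon}$ has real part at least $\epsilon$, because $|\nabla d_i|\le n$. We also have $\phi_i=(\tilde H-E_i)^{-1}B_i\phi_i$, with $d_i=O(\epsilon)$ on the support of $B_i$. Hence

$$\left\|e^{d_i/\epsilon}(\tilde H-E)^{-1}e^{-d_i/\epsilon}\right\|_2\le\epsilon^{-1},\qquad \|e^{d_i/\epsilon}\phi_i\|_2\le C.\tag{A4}$$

Since $n\ge c\sqrt\epsilon$, the state $\phi_i$ is exponentially localized on the scale $\sqrt\epsilon$.

Outside balls of a fixed radius $r_0$ about the nodes, $n\ge0.995$. Consider a path from $\mathbf r$ to $\mathbf r'$ that meets $k$ of these balls. Its length outside them is at least $|\mathbf r-\mathbf r'|-2r_0k$, and also at least $(k-1)a/3$. Eliminating $k$ gives

$$d(\mathbf r,\mathbf r')\ge0.99|\mathbf r-\mathbf r'|-C.\tag{A5}$$

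## APPENDIX B: CONSTRUCTION OF THE WANNIER FUNCTIONS

To obtain derivatives from Cauchy's estimate, we add to $H$, $\tilde H$, and $H_i$ an arbitrary complex potential bounded by $\epsilon^2$, keeping the $B_i$ fixed. We use the bilinear pairing $\langle f,f'\rangle=\int ff'$. Then $E_i$ and $\phi_i$ continue analytically, and Eq. (A4) persists up to a constant factor.

Define

$$\tau_{ij}=\langle\phi_j,B_j\phi_i\rangle\quad(i\ne j),\qquad \rho=\kappa\max_k|E_k-E_0|+\kappa^2.$$

**Lemma.** *The Hubbard parameters continue analytically to these perturbations, and*

$$V_i=E_i+O(\rho),\qquad \sum_{j\ne i}|t_{ij}-\tau_{ij}|=O(\rho),\qquad U_i/\gamma=\int\phi_i^4+O(\kappa).\tag{B1}$$

In the proof and in App. C, $X\lesssim Y$ allows a factor that depends on $a$, times a power of $1/\epsilon$. We set $\kappa_0=e^{-0.95a/\epsilon}$, so that $X\lesssim\kappa_0$ implies $X\le\kappa$.

### 1. The band

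Let $h_i=(H-E_i)\phi_i=-\sum_{k\ne i}B_k\phi_i$. Equations (A4) and (A5) give

$$\|e^{r_i}h_i\|_2\lesssim\kappa_0,\qquad \int(1+r_j)|\phi_i\phi_j|\lesssim\kappa_0e^{-R_{ij}}\quad(i\ne j).\tag{B2}$$

First take the unperturbed $H$. It agrees with $H_i$ near well $i$, and $v\ge-1+c$ away from the wells. The IMS formula and the gaps of the $H_i$ show that $H\ge E_0-C\sqrt\delta\,\epsilon$, and that adding a nonnegative operator of rank $N$ raises this bound to $E_0+3\epsilon/(2\zeta)$. Conversely, the trial states $\phi_i$ produce $N$ eigenvalues below $E_0+C\sqrt\delta\,\epsilon$. The circle $|z-E_0|=\epsilon/\zeta$ therefore encloses exactly $N$ eigenvalues, and the gap is as claimed.

On this circle, with or without the perturbation,

$$\|(H-z)^{-1}\|_2\le C/\epsilon,\qquad \|\epsilon\nabla(H-z)^{-1}\|_2\le C/\sqrt\epsilon.$$

The second bound follows from the first and $v-\mathrm{Re}\,z\ge-C\epsilon$. Conjugating $H$ by $\exp\sqrt{1+r_i^2}$ adds a first-order operator with coefficients $O(\epsilon^2)$. Its product with the resolvent is $O(\sqrt\epsilon)$, so the resolvent bound survives this conjugation (the Combes-Thomas argument [15]).

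The band projector $P$ satisfies

$$P\phi_i-\phi_i=\frac1{2\pi i}\oint\frac{(z-H)^{-1}h_i}{z-E_i}\,dz.$$

This difference is thus $\lesssim\kappa_0$, both in the Sobolev space $H^2$ and in $L^2$ with weight $e^{r_i}$.

For matrices, let $\|A\|_{(k)}$ be the largest row or column sum of $(1+R_{ij})^k|A_{ij}|$, with $k=0,1$. Both norms are submultiplicative. The Gram matrix $\Gamma_{ij}=\langle P\phi_i,P\phi_j\rangle$ obeys $\|\Gamma-\mathbb 1\|_{(1)}\lesssim\kappa_0$. Moreover,

$$\langle P\phi_j,(H-E_0)P\phi_i\rangle=(E_i-E_0)\Gamma_{ij}-\tau_{ij}+Z_{ij},\qquad \|Z\|_{(0)}\lesssim\kappa_0^2,\tag{B3}$$

where $\tau_{ii}=0$. Indeed, $Z_{ij}$ consists of $\langle P\phi_j-\phi_j,h_i\rangle$ and the terms $-\langle\phi_j,B_k\phi_i\rangle$ with $k\ne i,j$. Each contains two small factors.

### 2. A stationary basis

Orthonormalize the $P\phi_i$ with $\Gamma^{-1/2}$. Let $\mathbf c$ be the diagonal matrix of centers $\mathbf c_i=\langle\phi_i,\mathbf r\phi_i\rangle$, and note that $\|[\mathbf c,A]\|_{(0)}\le C\|A\|_{(1)}$. Together with Eq. (B2), this shows that the position matrices $\mathbf X$ in the new basis satisfy $\|\mathbf X-\mathbf c\|_{(0)}\lesssim\kappa_0$.

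Rotate this basis by $e^A$, with $A$ antisymmetric, and write

$$e^{-A}\mathbf Xe^A=\mathbf c+[\mathbf c,A]+\mathbf Q(A).$$

The commutator series gives $\|\mathbf Q\|_{(0)}\lesssim\kappa_0+\|A\|_{(1)}^2$, with Lipschitz constant $\lesssim\kappa_0+\|A\|_{(1)}$.

Let $\boldsymbol\Delta_{ij}=\mathbf c_i-\mathbf c_j+\mathbf Q_{ii}-\mathbf Q_{jj}$ be the difference of the new centers. The stationarity condition $\boldsymbol\Delta_{ij}\cdot(e^{-A}\mathbf Xe^A)_{ij}=0$ reads

$$A_{ij}=-\frac{\boldsymbol\Delta_{ij}\cdot\mathbf Q_{ij}}{\boldsymbol\Delta_{ij}\cdot(\mathbf c_i-\mathbf c_j)}.$$

The right side is antisymmetric and gains a factor $C/R_{ij}$. It is therefore a contraction on a ball $\|A\|_{(1)}\lesssim\kappa_0$. Its fixed point is analytic in the perturbation, and it is real for real potentials.

Call the resulting basis $W_i$. Since $\|\Gamma^{-1/2}e^A-\mathbb 1\|_{(0)}\lesssim\kappa_0$, Eq. (B3) gives the first two parts of Eq. (B1). Also $\|W_i-\phi_i\|_{H^2}\lesssim\kappa_0$. With Sobolev embedding and Eq. (B2), this gives the third part and the bound on multisite interactions in Proposition 2.

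### 3. Global optimality

It remains to show that, for real potentials, the $W_i$ are the MLWFs. Now let $\mathbf c_i$ be their exact centers and $\mathbf Y$ the off-diagonal part of their position matrix. Then

$$y=\|\mathbf Y\|_{(0)}\le\kappa,\qquad |\mathbf c_i-\mathbf c_j|\ge a/2,\qquad (\mathbf c_i-\mathbf c_j)\cdot\mathbf Y_{ij}=0.$$

Any other orthonormal basis has the form $\sum_iD_{ik}W_i$, with $D$ unitary and possibly complex. Its centers are $\bar{\mathbf c}_k+\mathbf y_k$, where

$$\bar{\mathbf c}_k=\sum_i|D_{ik}|^2\mathbf c_i,\qquad \mathbf y_k=\sum_{i\ne j}D_{ik}^*D_{jk}\mathbf Y_{ij}.$$

Put $\nu_k=\sum_i|D_{ik}|^2|\mathbf c_i-\bar{\mathbf c}_k|^2$. The spread of this basis exceeds that of the $W_i$ by

$$\sum_k\left(\nu_k-2\bar{\mathbf c}_k\cdot\mathbf y_k-|\mathbf y_k|^2\right).$$

For $i\ne j$, at least one of $\mathbf c_i$ and $\mathbf c_j$ lies at distance $a/4$ or more from $\bar{\mathbf c}_k$. The Cauchy-Schwarz inequality therefore gives $|\mathbf y_k|\le(8y/a)\sqrt{\nu_k}$.

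In the cross term, unitarity lets us replace $\bar{\mathbf c}_k\cdot\mathbf Y_{ij}$ by $(\bar{\mathbf c}_k-\mathbf c_i)\cdot\mathbf Y_{ij}$. By stationarity, this also equals $(\bar{\mathbf c}_k-\mathbf c_j)\cdot\mathbf Y_{ij}$. Its magnitude is thus at most

$$\frac4a\,|\mathbf Y_{ij}|\,|\bar{\mathbf c}_k-\mathbf c_i|\,|\bar{\mathbf c}_k-\mathbf c_j|,$$

which gives $|\sum_k\bar{\mathbf c}_k\cdot\mathbf y_k|\le(4y/a)\sum_k\nu_k$.

The excess spread is at least $(1-8y/a-64y^2/a^2)\sum_k\nu_k$. This is positive unless $D$ is a permutation with phases, which proves the Lemma.

Finally, Cauchy's estimate and first-order perturbation theory give, for a bounded change of the powers,

$$\dot V_i=\dot E_i+O(\kappa/\epsilon^2),\qquad \dot E_i=\langle\phi_i,\dot v\phi_i\rangle=\dot v(\mathbf x_i)+O(\sqrt\epsilon).\tag{B4}$$

With the estimates of App. A, this proves Proposition 1.

## APPENDIX C: RESPONSE OF INTERACTIONS AND TUNNELINGS

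Consider a leveled configuration and a change with $\dot V=0$, normalized so that $\max(\|\dot s\|,\|\dot b\|)=1$. Equations (B1) and (B4) give $|E_i-E_0|\le2\kappa$ and $\dot E_i=O(\kappa/\epsilon^2)$. In particular, Eqs. (A2) and (A3) apply.

The bound on non-bond tunnelings follows directly from Eqs. (A4), (A5), and (B1), since $0.99\times1.1>1.08$.

### 1. Interactions

The harmonic approximation gives $\ln(U_i/U_0)=\Theta_i+o(1)$, which proves Eq. (6).

By the Lemma and Cauchy's estimate, it suffices to differentiate $\int\phi_i^4$. Its derivative is $-4\langle\phi_i^3,\mathcal R_i\dot v\phi_i\rangle$, where $\mathcal R_i$ is the reduced resolvent of $H_i$ at $E_i$.

This expression is unchanged if we add a constant to $\dot v$. It is also unchanged if we add $\dot{\mathbf x}_i\cdot\nabla v_i$, because $\mathcal R_i(\nabla v_i)\phi_i=-\nabla\phi_i$ and $\int\phi_i^3\nabla\phi_i=0$. We may therefore replace $\dot v$ by

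$$\dot v-\dot v(\mathbf x_i)+\dot{\mathbf x}_i\cdot\nabla v_i=\tfrac12(\mathbf r-\mathbf x_i)\cdot\dot K_i(\mathbf r-\mathbf x_i)+O(r_i^3).$$

After rescaling, the cubic remainder contributes $O(\sqrt\epsilon)$ to the logarithmic derivative. The reduced resolvent converges strongly to that of the oscillator, since the gap is uniform. The functions on both sides of it converge in $L^2$, by Eq. (A4) and the uniform bound on $\phi_i$.

The logarithmic derivative thus approaches its oscillator value, $\frac14\mathrm{tr}(K_i^{-1}\dot K_i)=\dot\Theta_i$. Equation (A3) now proves Eq. (8).

### 2. Lower bound on the tunneling

Fix a bond $\langle ij\rangle$, and drop its label from $t$, $\tau$, $b$, $\ell$, and $\mathbf M$. Let $u$ be a smooth, $L^2$-normalized bump of radius $\sqrt\epsilon$ centered at $\mathbf y$. Define

$$L(\mathbf y)=\int u^2\ln\phi_i,\qquad I=\epsilon\|u\nabla\ln\phi_i\|_2.$$

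Multiplying $\epsilon^2\nabla^2\phi_i/\phi_i=v_i-E_i$ by $u^2$ and integrating by parts gives

$$I^2-2\epsilon\|\nabla u\|_2I\le\int(v_i-E_i)u^2.$$

Hence $\epsilon|\nabla L|\le I\le\sqrt{[v(\mathbf y)+1]_+}+C\epsilon^{1/4}$.

Integrate this bound along the segment from $\mathbf x_i$ to $\mathbf x_j$, starting from $L(\mathbf x_i)\ge0$. By Eq. (A1), the two outer quarters contribute $\ell/2-S+O(\delta)$. The middle half contributes at most $\ell/2-\frac b2\sqrt{\pi/2}+O(\delta)$.

On the bump centered at $\mathbf x_j$, we have $B_j\phi_j\ge c\epsilon^{1/4}$. Jensen's inequality then gives $\tau\ge c\epsilon^{7/4}e^{L(\mathbf x_j)}$, so

$$\epsilon\ln\tau\ge-\ell+S+\tfrac35b-O(\delta).\tag{C1}$$

In particular, $\tau\ge e^{-(a+1)/\epsilon}$. Any error $\lesssim\kappa^{3/2}$ is therefore negligible compared with $\tau$, and $t=\tau[1+o(1)]$.

### 3. Upper bound and response to the bond beam

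Let $q$ equal $g(\mathbf r-\mathbf M)$ within in-plane distance $a/8$ of $\mathbf M$, and zero elsewhere. For $0\le b'\le3/4$, define

$$f(b')=\epsilon\ln\left\langle B_j\phi_j,\left[\tilde H-E_i-(b'-b)q\right]^{-1}B_i\phi_i\right\rangle,$$

with $\phi_i$, $\phi_j$, and $E_i$ held fixed. Then $f(b)=\epsilon\ln\tau$. The Feynman-Kac formula writes the matrix element as a positive average of exponentials linear in $b'$, so $f$ is convex.

The resolvent bound in Eq. (A4), and Eq. (A5), also hold for the modified potential. Up to $o(1)$, the function $-f(b')$ is therefore at least the modified Agmon distance between the wells.

To bound this distance, introduce the ellipsoid $\mathcal E=\{r_i+r_j\le1.05a\}$. By Eq. (A5), a path that leaves $\mathcal E$ costs more than $\ell$. The ellipsoid lies within $0.17a$ of the bond, so all other nodes contribute $O(a^{-2})$ inside it.

Place the origin at $\mathbf x_i$, with the $x$ axis toward $\mathbf x_j$. We must allow paths that leave the focal plane. Set

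$$\theta=\frac1{\sqrt2\,\zeta}\le\frac13,\qquad \varrho^2=x^2+y^2+\theta z^2,\qquad \alpha=2(x^2+y^2),\qquad \chi=\frac{z^2}{\zeta^2}.$$

Differentiating $g$ along a ray in $(\alpha,\chi)$ gives

$$\begin{aligned}1-g&=\int_0^1\left[\frac{\alpha}{(1+\xi\chi)^3}+\frac{\chi}{(1+\xi\chi)^2}\right]e^{-\xi\alpha/(1+\xi\chi)}\,d\xi\\&\ge(\alpha+\chi)\int_0^1e^{-\xi(\alpha+\chi/\theta)}\,d\xi=\left(1-e^{-2\varrho^2}\right)|\nabla\varrho|^2.\end{aligned}$$

Here we used $(1+\xi\chi)^{-3}\ge e^{-3\xi\chi}$. Note also that $\varrho\le r_i$ and $\theta\le|\nabla\varrho|^2\le1$.

Combining this with Eq. (A1), the part of a path before it first reaches $x=\ell/4$ costs at least

$$\int_0^{\ell/4}\sqrt{1-e^{-2\varrho^2}}\,d\varrho-O(\delta)=\frac\ell4-\frac S2-O(\delta).$$

The final quarter obeys the same bound.

In the middle half, let $x'$ be the coordinate along the bond measured from $\mathbf M$. There $q\le\min[1,(2e\,x'^2)^{-1}]$, whose integral over $x'$ is $4/\sqrt{2e}$. Since $1-\sqrt{1-X}\le2X/3$ for $0\le X\le3/4$, this part costs at least $\ell/2-\frac65b'-O(\delta)$. Altogether,

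$$f(b')\le-\ell+S+\tfrac65b'+O(\delta).\tag{C2}$$

Equations (C1) and (C2) prove Eq. (7). Define $k_{ij}=f'(b)$. Convexity gives

$$\frac35-O(\delta)\le\frac{f(b)-f(0)}b\le k_{ij}\le\frac{f(3/4)-f(b)}{3/4-b}\le\frac{12}5+O(\delta).$$

### 4. Response to the other beams

Consider the perturbation $\lambda\dot v$ on the complex disk $|\lambda|\le\sqrt\kappa$. There $E_k-E_0=O(\kappa/\epsilon)$ for all $k$, because the first derivative is $O(\kappa/\epsilon^2)$ and the second is $O(1/\epsilon)$. The Lemma and Cauchy's estimate give $\dot t-\dot\tau=O(\kappa^{3/2}/\epsilon)$, which is negligible.

Write $\tau=\langle B_j\phi_j,(\tilde H-E_i)^{-1}B_i\phi_i\rangle$, and set

$$\tilde\phi_j=(\tilde H-E_i)^{-1}B_j\phi_j=\phi_j+(E_i-E_j)(\tilde H-E_i)^{-1}\phi_j.$$

This function is positive, and

$$\dot\tau=\langle\dot\phi_j,B_j\phi_i\rangle+\langle\tilde\phi_j,B_i\dot\phi_i\rangle-\langle\tilde\phi_j,(\dot v-\dot E_i)\phi_i\rangle.$$

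We have $\|(\dot v-\dot E_i)\phi_i\|_2=O(\sqrt\epsilon)$, so the gap gives $\|\dot\phi_i\|_2=O(\epsilon^{-1/2})$. Rescaled elliptic estimates then give $|\dot\phi_i|\le C\epsilon^{-1/2}\phi_i$ on the support of $B_i$, and likewise for $j$. The first two terms of $\dot\tau$ are thus $O(\epsilon^{-1/2})\tau$.

In the third term, split $\dot v=-\dot b_{ij}q+\hat v$. Dropping $\dot E_i$, and replacing $\tilde\phi_j$ by $\phi_j$ in the $\hat v$ term, costs $\lesssim\kappa^2$. Hence

$$\epsilon\frac{\dot t}t=k_{ij}\dot b_{ij}-\frac\epsilon\tau\int\hat v\,\phi_i\phi_j+o(1).\tag{C3}$$

By Eqs. (A4) and (A5), the integral outside $\mathcal E$ is $o(\tau)$. Inside $\mathcal E$, Eq. (A2) bounds $\hat v$ by $C(\|\dot s\|+a^{-2}\|\dot b\|)$. The same bound holds for its gradient near the two wells, where its average in the local ground state is exponentially small. Therefore

$$|\hat v|\le C\left(\|\dot s\|+a^{-2}\|\dot b\|\right)\mu\quad\text{in }\mathcal E.$$

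Equation (9) now follows from Eq. (C3) once we prove

$$\int_{\mathcal E}\mu\,\phi_i\phi_j\le\frac{Ca\tau}\epsilon.\tag{C4}$$

For $r_i\ge C\sqrt\epsilon$, we have $0\le v_i-E_i\le Cr_i^2/(1+r_i^2)$. In this region, $\exp[-\Lambda(\sqrt{1+r_i^2}-1)/\epsilon]$ is a subsolution of $H_i-E_i$ for a large constant $\Lambda$. The comparison principle and the bounds on $\phi_i$ from App. A then give

$$F:=\sqrt{1+\ln\frac{\sup\phi_i}{\phi_i}}\le C\sqrt{1+\frac{\min(r_i^2,r_i)}\epsilon}.$$

Direct differentiation, using the concavity of the square root, gives

$$(H_i-E_i)(F\phi_i)\ge\frac{v_i-E_i}{2F}\,\phi_i.$$

Multiply this by $\phi_j$ and integrate. Integration by parts is allowed because $\nabla\ln\phi_i$ is bounded, by Harnack's inequality, and both states decay exponentially. We use

$$(H_i-E_i)\phi_j=(B_j-B_i+E_j-E_i)\phi_j.$$

The terms containing $B_i$ have a favorable sign, since $F\ge1$, and the term containing $E_j-E_i$ is negligible. Consequently,

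$$\int\frac{\tilde v-E_i}{2F}\,\phi_i\phi_j\le\int B_jF\phi_i\phi_j+o(\tau)\le C\sqrt{a/\epsilon}\;\tau.$$

On the half of $\mathcal E$ nearer to $\mathbf x_i$, we have $\tilde v-E_i\ge c\mu^2$ and $F\le C\sqrt{a/\epsilon}\,\mu$. This proves Eq. (C4) on that half. Exchanging $i$ and $j$ proves it on the other half and completes the proof of Proposition 2. ∎
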